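\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\low}[1]{\;\genfrac{}{}{0pt}{}{}{#1}\;}

\begin{document}
\title[Multiple Limits Without Matrices]
{Multiple Limits of Continued Fractions Without Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman and Mc Laughlin studied summable perturbations of a constant continued
fraction whose characteristic roots are distinct $m$-th roots of unity. They
proved that the numerators and denominators converge in every residue class
modulo $m$, and they found the relations among the limits.

We give a short proof of their full theorem. It rests on the fact that the
characteristic polynomial divides $1-t^m$, and on one chain of three
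inequalities. It uses no matrix products, diagonalization or variation of
constants.

The same chain proves their theorem on Poincar\'e-type recurrences of any order.
\end{abstract}

\maketitle

\section{Introduction}

A divergent continued fraction may still be very orderly. In the Stern--Stolz
theorem, for instance, the even and odd approximants converge separately, and
the reason can be read off from the recurrence that generates them. Bowman and
Mc Laughlin \cite{BM1} used infinite products of matrices to obtain such behavior
with any modulus $m\ge2$. Our purpose is to show that for every $m$ the reason
can again be read off from the recurrence, once it has been multiplied by a
suitable polynomial.

We first fix notation. The $n$-th approximant of
\[
K_{n=1}^{\infty}\frac{a_n}{b_n}
=\frac{a_1}{b_1}\low{+}\frac{a_2}{b_2}\low{+}\frac{a_3}{b_3}\low{+\;\cdots}
\]
is $P_n/Q_n$, where the canonical numerators $P_n$ and denominators $Q_n$ are
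the solutions of
\begin{equation}\label{rec}
x_n=b_nx_{n-1}+a_nx_{n-2},\qquad n\ge1,
\end{equation}
with $P_{-1}=Q_0=1$ and $P_0=Q_{-1}=0$. They satisfy
\begin{equation}\label{det}
P_nQ_{n-1}-P_{n-1}Q_n=-\prod_{k=1}^{n}(-a_k),
\end{equation}
since the left side is $-1$ when $n=0$ and is multiplied by $-a_n$ at the $n$-th
step. Limits of approximants are taken in
$\hat{\mathbb C}=\mathbb C\cup\{\infty\}$.

Two examples to keep in mind are the Rogers--Ramanujan continued fraction
\begin{equation}\label{RR}
1+\frac{q}{1}\low{+}\frac{q^2}{1}\low{+}\frac{q^3}{1}\low{+\;\cdots},
\end{equation}
which has two limits when $|q|>1$, and
\begin{equation}\label{R3}
\frac{-1}{1+q}\low{+}\frac{-1}{1+q^2}\low{+}\frac{-1}{1+q^3}\low{+\;\cdots},
\end{equation}
which has three when $|q|<1$. Ramanujan's formula for the three limits
\cite[p.~45]{Ram} was proved by Andrews, Berndt, Sohn, Yee and Zaharescu
\cite{ABSYZ}.

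We now state the two results of \cite{BM1} that will be proved here. The second
is the main one. Numbered references to \cite{BM1} follow its arXiv version of
March 2004.

\subsection{Recurrences of Poincar\'e type}

A recurrence
\begin{equation}\label{poi}
x_{n+d}=\sum_{s=0}^{d-1}c_{n,s}\,x_{n+s},\qquad n\ge0,
\end{equation}
is of Poincar\'e type if each coefficient $c_{n,s}$ has a limit $c_s$ as
$n\to\infty$. Its characteristic roots are the zeros of
$t^d-c_{d-1}t^{d-1}-\dots-c_0$. Poincar\'e \cite{Poi} described the ratios
$x_{n+1}/x_n$ when these roots have different moduli. Perron \cite{Per} allowed
equal moduli and described $\limsup|x_n|^{1/n}$. For roots of unity and summable
errors, one can describe $x_n$ itself.

\begin{theorem}[{\cite[Theorem 2]{BM1}}]\label{Trec}
Let $\{x_n\}_{n\ge0}$ satisfy \eqref{poi}, where
$\sum_n|c_{n,s}-c_s|<\infty$ for $0\le s<d$. Assume that the characteristic
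roots $\alpha_1,\dots,\alpha_d$ are distinct $m$-th roots of unity. Then the
finite limit $l_i=\lim_{k\to\infty}x_{mk+i}$ exists for every integer $i$, and
there are constants $\gamma_1,\dots,\gamma_d$ such that, for all $i$,
\[
l_{i+d}=\sum_{s=0}^{d-1}c_s\,l_{i+s},\qquad
l_i=\sum_{s=1}^{d}\gamma_s\alpha_s^i .
\]
\end{theorem}

\subsection{The theorem on multiple limits}

For continued fractions there is more to say, since the limits can be told apart
and counted.

\begin{theorem}[{\cite[Theorem 3]{BM1}}]\label{Tmain}
Let $\omega_1\ne\omega_2$ be roots of unity, and let $m$ be the least common
multiple of their orders. Given complex numbers $p_n,q_n$ with
$\sum_{n\ge1}(|p_n|+|q_n|)<\infty$, let $P_n$ and $Q_n$ be the canonical
numerators and denominators of
\[
G=K_{n=1}^{\infty}\frac{-\omega_1\omega_2+q_n}{\omega_1+\omega_2+p_n}.
\]

\textup{(i)} For every integer $i$, the limits
\[
A_i=\lim_{k\to\infty}P_{mk+i},\qquad B_i=\lim_{k\to\infty}Q_{mk+i}
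\]
exist in $\mathbb C$. \textup{(}They depend only on $i$ modulo $m$.\textup{)}

\textup{(ii)} For all integers $i$ and $j$,
\begin{gather}
A_i=\frac{A_1-\omega_2A_0}{\omega_1-\omega_2}\,\omega_1^i
+\frac{\omega_1A_0-A_1}{\omega_1-\omega_2}\,\omega_2^i,\label{Aform}\\
B_i=\frac{B_1-\omega_2B_0}{\omega_1-\omega_2}\,\omega_1^i
+\frac{\omega_1B_0-B_1}{\omega_1-\omega_2}\,\omega_2^i,\label{Bform}\\
A_iB_j-A_jB_i=-(\omega_1\omega_2)^{j+1}\,
\frac{\omega_1^{i-j}-\omega_2^{i-j}}{\omega_1-\omega_2}
\prod_{n=1}^{\infty}\Bigl(1-\frac{q_n}{\omega_1\omega_2}\Bigr).\label{ABdet}
\end{gather}

\textup{(iii)} Suppose that no $q_n$ equals $\omega_1\omega_2$. Write
$\omega_1=\zeta^a$ and $\omega_2=\zeta^b$, where $\zeta=\exp(2\pi\sqrt{-1}/m)$,
and put $r=m/\gcd(b-a,m)$. Then $G$ diverges, and its approximants have exactly
$r$ subsequential limits in $\hat{\mathbb C}$, namely $A_j/B_j$ for
$1\le j\le r$. Moreover, $A_{j+kr}/B_{j+kr}=A_j/B_j$ for all integers $j$
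and $k$.
\end{theorem}

Following \cite{BM1}, we call $r$ the \emph{rank} of $G$. The continued fraction
\eqref{R3} is the case $m=6$, $a=1$, $b=5$, $p_n=q^n$, $q_n=0$, so its rank is
three. An equivalence transformation turns \eqref{RR} into $1+G$ with
$\omega_1=1$, $\omega_2=-1$, $p_{2n-1}=p_{2n}=q^{-n}$ and $q_n=0$, so its rank is
two.

\subsection{A scalar proof, via the Stern--Stolz argument}

The proof in \cite{BM1} encodes \eqref{rec} as a product of matrices close to a
matrix of order $m$. It groups the factors into blocks of length $m$, expands
each block, bounds the partial products by induction, and then shows that they
form a Cauchy sequence. Part (ii) comes from diagonalizing the limiting matrix
and computing its powers.

Bowman and Mc Laughlin later found a shorter and more general argument
\cite{BM2}, and Theorem~\ref{Tmain} is presented as a corollary of that work in
\cite{BM3}. There the limiting matrix is diagonalized to bound its powers, and
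the perturbations are conjugated by these powers. This reduces the problem to
Wedderburn's theorem on infinite matrix products, which is proved by expanding
and majorizing the partial products.

Part (i) also falls under the asymptotic theory of difference systems
\cite{Cof,BL}, where one diagonalizes, applies variation of constants, and
finishes with a fixed point argument or a Gronwall inequality. The divergence
in (iii) is contained in an earlier theorem of Lorentzen \cite{Lor}. Beardon
\cite{Bea} and Short \cite{Sho} approach the Stern--Stolz theorem through
hyperbolic geometry; their results are compared with the matrix theorems in
\cite[Section 2]{BM2}.

We return instead to the classical proof of the Stern--Stolz theorem (see
\cite{LW}). For $K_{n=1}^\infty 1/b_n$, the recurrence \eqref{rec} says that
$x_n-x_{n-2}=b_nx_{n-1}$, so it displays exactly the differences that have to be
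summed. In general the characteristic polynomial divides $1-t^m$, and multiplying
the recurrence by the complementary factor displays $x_n-x_{n-m}$ in the same
way. One estimate, \eqref{chain} below, then gives boundedness and convergence
together. The unperturbed recurrence need not be solved to obtain this estimate,
and none of the results just cited is used.

The divisibility is the scalar counterpart of the finite order of the matrix in
\cite{BM1}. The closest precedent we know for its use here is due to Bowman and
Schaumburg \cite{BS}. For the three-limit case they substitute
$P_k=R_k+R_{k-1}$, in effect using $(1+t)(1-t+t^2)=1+t^3$, to study the
combinatorics of the $P_k$ and their limits as formal power series. The final
step of our estimate, absorbing a small term into the left side, is a standard
device.

\section{A Result on Complex Sequences}

Both theorems rest on the next proposition.

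\begin{proposition}\label{P}
Let $m\ge1$, and let the polynomial $f(t)=\sum_jf_jt^j$ divide $1-t^m$. Let
$\{x_n\}_{n\in\mathbb Z}$ be a complex sequence with $x_n=0$ for $n<-1$, and put
\[
e_n=\sum_jf_jx_{n-j},\qquad M_n=\max_{k\le n}|x_k|.
\]
Suppose that $|e_n|\le\epsilon_nM_n$ for all large $n$, where $\epsilon_n\ge0$
and $\sum\epsilon_n<\infty$. Then for every integer $i$ the finite limit
$l_i=\lim_{k\to\infty}x_{mk+i}$ exists, and $\sum_jf_jl_{i-j}=0$.
\end{proposition}

\begin{proof}
Write $1-t^m=h(t)f(t)$ with $h(t)=\sum_jh_jt^j$, and let $H=\sum_j|h_j|$.
Letting $t$ act as the shift $x_k\mapsto x_{k-1}$, we obtain
\begin{equation}\label{key}
x_k-x_{k-m}=\sum_jh_je_{k-j},\qquad k\in\mathbb Z.
\end{equation}
Choose $N$ so that $|e_k|\le\epsilon_kM_k$ for $k>N$ and
$H\sum_{k>N}\epsilon_k\le\frac12$. Put $C=H\sum_{k\le N}|e_k|$, a finite sum.
For every $n>N$,
\begin{equation}\label{chain}
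M_n\;\le\;\sum_{k\le n}|x_k-x_{k-m}|\;\le\;H\sum_{k\le n}|e_k|
\;\le\;C+\tfrac12M_n .
\end{equation}
The first inequality holds because each $x_s$ is the telescoping sum of
$x_k-x_{k-m}$ over $k=s,s-m,s-2m,\dots$. The second follows from \eqref{key},
and the third from $|e_k|\le\epsilon_kM_n$ for $N<k\le n$.

The two ends of \eqref{chain} give $M_n\le2C$, so every member of \eqref{chain}
is at most $2C$. Thus $\sum_k|x_k-x_{k-m}|<\infty$, and the limits $l_i$ exist.
Also $e_n\to0$, so $\sum_jf_jl_{i-j}=\lim_{k\to\infty}e_{mk+i}=0$.
\end{proof}

\section{Continued Fractions With Multiple Limits}

\begin{proof}[Proof of Theorem \ref{Tmain}]
(i) The zeros of $f(t)=(1-\omega_1t)(1-\omega_2t)$ are distinct $m$-th roots of
unity, so $f(t)$ divides $1-t^m$. Let $x_n$ be $P_n$ or $Q_n$, extended by zero
to $n<-1$. By \eqref{rec}, for $n\ge1$,
\[
e_n=x_n-(\omega_1+\omega_2)x_{n-1}+\omega_1\omega_2x_{n-2}
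=p_nx_{n-1}+q_nx_{n-2}.
\]
Proposition \ref{P} therefore applies with $\epsilon_n=|p_n|+|q_n|$. It shows
that the limits $A_i$ and $B_i$ exist and that both sequences solve
\begin{equation}\label{const}
y_i=(\omega_1+\omega_2)y_{i-1}-\omega_1\omega_2y_{i-2},\qquad i\in\mathbb Z.
\end{equation}

(ii) The sequences $\omega_1^i$ and $\omega_2^i$ also solve \eqref{const}. Hence
so do both sides of \eqref{Aform}, \eqref{Bform} and \eqref{ABdet}, as functions
of $i$. Since $\omega_1\omega_2\ne0$, it suffices to check each identity at two
consecutive values of $i$. The first two are immediate at $i=0$ and $i=1$. Both
sides of \eqref{ABdet} vanish at $i=j$. At $i=j+1$, the identity \eqref{ABdet}
follows by letting $n\to\infty$ through $n\equiv j+1\pmod m$ in \eqref{det},
which here reads
\[
P_nQ_{n-1}-P_{n-1}Q_n
=-(\omega_1\omega_2)^n\prod_{k=1}^{n}\Bigl(1-\frac{q_k}{\omega_1\omega_2}\Bigr).
\]

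(iii) The product in \eqref{ABdet} converges absolutely and has no zero factor,
so it is nonzero. As $\omega_2/\omega_1=\zeta^{b-a}$ has order $r\ge2$, we get
\begin{equation}\label{crit}
A_iB_j=A_jB_i\iff\omega_1^{i-j}=\omega_2^{i-j}\iff r\mid i-j.
\end{equation}
Taking $i=j+1$ shows that $(A_j,B_j)\ne(0,0)$. Thus
$P_{mk+j}/Q_{mk+j}\to A_j/B_j$ in $\hat{\mathbb C}$. There are no other
subsequential limits, because any subsequence meets some class modulo $m$
infinitely often. By \eqref{crit}, $A_i/B_i=A_j/B_j$ exactly when
$i\equiv j\pmod r$. So there are exactly $r$ limits, and $G$ diverges because
$r\ge2$.
\end{proof}

We recall two special cases from \cite{BM1}. In both, $\{u_n\}$ and $\{v_n\}$ are
absolutely summable complex sequences. The first is the Stern--Stolz theorem
when every $u_n$ is zero.

\begin{corollary}
If no $u_n$ equals $-1$, then $K_{n=1}^{\infty}(1+u_n)/v_n$ diverges. Its
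numerators and denominators converge along each class modulo $2$, and
$A_1B_0-A_0B_1=\prod_{n\ge1}(1+u_n)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Tmain} with $(\omega_1,\omega_2)=(1,-1)$.
\end{proof}

\begin{corollary}
Let $\omega$ be a root of unity of order $m\ge3$. If no $u_n$ equals $1$, then
$K_{n=1}^{\infty}(-1+u_n)/(\omega+\omega^{-1}+v_n)$ has rank $m$ for odd $m$ and
rank $m/2$ for even $m$.
\end{corollary}

\begin{proof}
With $(\omega_1,\omega_2)=(\omega^{-1},\omega)$, the rank is the order of
$\omega^2$.
\end{proof}

\begin{example}
For Ramanujan's continued fraction \eqref{R3}, the factorization is
$1-t^6=(1+t-t^3-t^4)(1-t+t^2)$, and $e_n=q^nx_{n-1}$ for $n\ge1$. By \eqref{key},
its numerators and denominators satisfy
\[
x_n-x_{n-6}=q^nx_{n-1}+q^{n-1}x_{n-2}-q^{n-3}x_{n-4}-q^{n-4}x_{n-5},
\qquad n\ge5.
\]
This identity takes the place of the Stern--Stolz relation
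$x_n-x_{n-2}=b_nx_{n-1}$.
\end{example}

\section{Recurrences Whose Characteristic Roots Are Roots of Unity}

Proposition \ref{P} does not restrict the degree of $f$, so recurrences of higher
order need no further estimate.

\begin{proof}[Proof of Theorem \ref{Trec}]
The polynomial
\[
f(t)=1-c_{d-1}t-\dots-c_0t^d=\prod_{s=1}^{d}(1-\alpha_st)
\]
divides $1-t^m$. Set $x_n=0$ for $n<0$. By \eqref{poi},
\[
e_{n+d}=\sum_{s=0}^{d-1}(c_{n,s}-c_s)\,x_{n+s},\qquad n\ge0.
\]
Proposition \ref{P}, with $\epsilon_{n+d}=\sum_s|c_{n,s}-c_s|$, gives the limits
$l_i$ and their recurrence. The $\alpha_s$ are distinct and nonzero, so the
sequences $\alpha_1^i,\dots,\alpha_d^i$ form a basis for the solutions of that
recurrence. This gives the constants $\gamma_s$.
\end{proof}

\section{Concluding Remarks}

The proof also gives a rate of convergence. In Proposition \ref{P}, suppose that
$f$ is not constant, so that $\deg h<m$. For $n\ge N$, \eqref{key} and the bound
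$M_k\le2C$ give
\[
|l_n-x_n|\le\sum_{k\ge n+m}|x_k-x_{k-m}|\le H\sum_{k>n}|e_k|
\le2CH\sum_{k>n}\epsilon_k .
\]
In Theorem \ref{Tmain}, therefore, $P_n-A_n$ and $Q_n-B_n$ are
$O\bigl(\sum_{k>n}(|p_k|+|q_k|)\bigr)$. This agrees with the error term obtained
from matrix products in \cite{BM2}.

Proposition \ref{P} assumes only an inequality for $e_n$. Subject to that
inequality, the perturbation may be nonlinear and may involve all the earlier
terms of the sequence. In another direction the methods of \cite{BL,BM2} go
further than ours, since they allow arbitrary distinct characteristic roots on
the unit circle. The argument given here uses precisely the hypothesis of
\cite{BM1}: a polynomial divides $1-t^m$ if and only if its zeros are distinct
$m$-th roots of unity.

\end{document}
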